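# Exact inertial corrections to the dynamics of hard-core colloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study elastic hard spheres with inertia, coupled to a Langevin heat bath with dimensionless friction $\Gamma$. For hard rods, Marconi and Tarazona obtained from the Revised Enskog Theory a correction of relative order $\Gamma^{-1}$ to the overdamped evolution of the density. We carry out the inverse friction expansion without any closure, in any dimension, and prove that the true dynamics has no term of that order. The leading correction is of order $\Gamma^{-2}$. It consists of a time delay, Titulaer's force-gradient term, and a contact term that hinders the sliding of touching spheres and vanishes for rods. For density correlations, and for localized perturbations of any strength, the $\Gamma^{-2}$ bound is uniform in the size of the system at every activity.

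## I. Introduction

A suspension of Brownian particles can be described by the Kramers equation, which retains the velocities, or by the Smoluchowski equation, which does not. The passage between them is controlled by $\Gamma=\gamma\sigma/v_T$, where $\gamma$ is the friction constant, $\sigma$ the particle diameter and $v_T$ the thermal velocity. For smooth forces, Wilemski [1] and Titulaer [2] found that the first correction has relative order $\Gamma^{-2}$ and involves the gradient of the force. Their expansion does not cover hard cores, for which that gradient is infinite.

Marconi and Tarazona [3] treated hard rods by closing the one-particle Kramers equation with the Revised Enskog Theory. With time in units of $\sigma^2/D$, where $D=v_T^2/\gamma$, their equation for the density $n$ in an external potential $U$ is

$$
\partial_t n=\partial_x\left[\partial_x n+nU'-C_{0,1}-\Gamma^{-1}C_{1,1}\right].\tag{1}
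$$

The term $C_{0,1}$ gives dynamic density functional (DDF) theory [4], and $C_{1,1}$ is a collisional friction of relative order $\Gamma^{-1}$. Marconi and Melchionna [5] extended the method to higher dimensions, and later developments are reviewed in Ref. [6]. The closure is not controlled, however. At large friction, two particles that have just collided are likely to collide again.

Rigorous work has addressed other aspects of the limit. Goddard, Pavliotis and Kalliadasis [7] considered smooth interactions. Costantini [8], Spiliopoulos [9], and Cesbron and Hutridurga [10] proved convergence to reflected diffusion in certain fixed domains with specular walls. Eberle and Lörler [11] and Du, Feng and Zhu [12] bounded the relaxation rate in such domains. To our knowledge, neither the order nor the form of the inertial correction has been established for hard cores.

Does the $\Gamma^{-1}$ term survive when the closure is removed, and if not, what replaces it? We answer both questions from the many-body equation. Theorem 1 gives the exact leading correction in any dimension and external potential. Theorem 2 shows that the correction remains of order $\Gamma^{-2}$ in the thermodynamic limit, with no low-density assumption.

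The article is organized as follows. Section II introduces the model and its velocity moments, and Section III derives the expansion. Section IV treats large systems and compares the result with Eq. (1). Section V contains the conclusions. The geometric and probabilistic estimates are proved in two appendices.

## II. Many-body Kramers equation

Consider $N$ identical spheres in $\mathbb R^d$, $d\ge1$. We measure lengths in $\sigma$, velocities in $v_T$, energies in $k_BT$ and time in $\sigma^2/D$, and put $\varepsilon=1/\Gamma$. Between elastic collisions,

$$
dx_i=\varepsilon^{-1}v_i\,dt,\qquad dv_i=-\varepsilon^{-1}\nabla U(x_i)\,dt-\varepsilon^{-2}v_i\,dt+\sqrt2\,\varepsilon^{-1}dB_i,\tag{2}
$$

where the $B_i$ are independent Brownian motions. The potential $U\ge0$ is smooth, $\int e^{-U}<\infty$, and its first and second derivatives are bounded in norm by $\kappa$. This includes soft-walled containers of arbitrary size with a common $\kappa$.

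Let $r_{ij}=|x_i-x_j|$, $\Omega_N=\{r_{ij}>1\text{ for all }i\neq j\}$ and $W=\sum_iU(x_i)$. The equilibrium measure on $\Omega_N$ is $d\mu\propto e^{-W}dx$. In the grand canonical ensemble it has weight $z^N/N!$, where $z$ is the activity. Until Section IV, $N$ is fixed.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the equilibrium scalar product and norm, summed over vector and tensor indices. The Sobolev spaces $H^1,H^2$ refer to $\mu$. We also set $\operatorname{Div}\xi=\nabla\cdot\xi-\nabla W\cdot\xi$.

Let $h(x,v,t)$ be the phase-space distribution divided by its equilibrium value. Initially the velocities are Maxwellian, so that $h=g(x)$, and we take any $g\in H^1$. With $A=v\cdot\nabla_x-\nabla W\cdot\nabla_v$, the Kramers equation and its H-theorem read

$$
\frac{d}{dt}\langle h,\Phi\rangle=\varepsilon^{-1}\langle h,A\Phi\rangle-\varepsilon^{-2}\langle\nabla_vh,\nabla_v\Phi\rangle,\tag{3}
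$$

$$
\tfrac12\|h(t)\|^2+\varepsilon^{-2}\int_0^t\|\nabla_vh\|^2ds\le\tfrac12\|g\|^2.\tag{4}
$$

The test functions $\Phi$ are polynomial in $v$, and smooth and compactly supported in $x$. They vanish near configurations with more than one contact, and they are unchanged by a collision. The last condition expresses the collision rule.

As in Ref. [10], a solution means a weakly continuous $h$ obeying (3) and (4). Since $A$ is antisymmetric on the test functions, Galerkin approximation provides one. Our results hold for every such solution.

We now project on the Hermite eigenfunctions of the Fokker–Planck operator. With an overbar for the Maxwellian average, define

$$
p=\overline h,\qquad J=\varepsilon^{-1}\overline{vh},\qquad \Sigma=\varepsilon^{-2}\overline{(vv-I)h}.\tag{5}
$$

Let $\varepsilon^2\Psi$ be the part of $h$ of Hermite degree at least three. Call a vector field $\xi=(\xi_1,\dots,\xi_N)$ *tangent* if $\xi\cdot\nabla r_{ij}=0$ on each contact surface $r_{ij}=1$. Then $v\cdot\xi$ is unchanged by collisions. Choosing $\Phi=u(x)$ and $\Phi=v\cdot\xi$ in (3) gives

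$$
\frac d{dt}\langle p,u\rangle=\langle J,\nabla u\rangle,\tag{6}
$$

$$
\varepsilon^2\frac d{dt}\langle J,\xi\rangle+\langle J,\xi\rangle=\langle p,\operatorname{Div}\xi\rangle+\varepsilon^2\langle\Sigma,\nabla\xi\rangle.\tag{7}
$$

By Appendix A these extend to all $u\in H^1$ and all tangent $\xi\in H^1$.

For a symmetric tensor $Q$ supported away from contacts, the choice $\Phi=\frac12(vv-I):Q$ gives

$$
\frac{\varepsilon^2}{2}\frac d{dt}\langle\Sigma,Q\rangle+\langle\Sigma,Q\rangle=\langle J,\operatorname{Div}Q\rangle+\frac\varepsilon2\langle\Psi,H_3(v):\nabla Q\rangle,\tag{8}
$$

where $H_3$ is the third Hermite tensor. The Hermite expansion also gives

$$
\varepsilon^{-2}\|\nabla_vh\|^2\ge\|J\|^2+\varepsilon^2\|\Sigma\|^2+\varepsilon^2\|\Psi\|^2.\tag{9}
$$

### A. Physical interpretation of the moment equations

Equation (7) contains no collision term, because the impulses are normal to the contact surfaces and do no virtual work along a tangent field. Equation (6) says that the current $J$ is itself tangent, in the weak sense. Two touching particles therefore have zero mean velocity of approach.

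The Enskog factorization instead gives such a pair the difference of the one-body mean velocities at their two positions. The term $C_{1,1}$ in Eq. (1) is proportional to this difference. We shall show that using only tangent test fields is enough to exclude it.

### B. The Brownian limit

Let $L=\operatorname{Div}\nabla$ be the Smoluchowski operator with no-flux conditions, that is, the self-adjoint operator with quadratic form $-\|\nabla u\|^2$ on $H^1$. We write $f_s=e^{sL}f$. Introduce the contact measures $d\nu_{ij}=\delta(r_{ij}-1)\,d\mu$ and the symmetric form

$$
\mathcal R(u,u')=\sum_i\int\nabla_iu\cdot\nabla^2U(x_i)\nabla_iu'\,d\mu-\sum_{i<j}\int(\nabla_iu-\nabla_ju)\cdot(\nabla_iu'-\nabla_ju')\,d\nu_{ij}.\tag{10}
$$

Appendix A proves that every $u$ in the domain of $L$ belongs to $H^2$ and has a tangent gradient. It also proves that

$$
\langle\nabla^2u,\nabla^2u'\rangle=\langle Lu,Lu'\rangle-\mathcal R(u,u'),\tag{11}
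$$

$$
\|\nabla^2u\|^2\le2\|Lu\|^2+C\sum_i\int m_i^3\,|\nabla_iu|^2\,d\mu.\tag{12}
$$

Here $\delta\in(0,1]$ is arbitrary, and $m_i(x)$ is the number of particles connected to $i$, itself included, through gaps $r_{kl}-1\le\delta$. The constant $C$ depends only on $d,\kappa,\delta$.

## III. Inverse friction expansion

A direct expansion of $h$ in powers of $\varepsilon$ fails at second order, because $(vv-I):\nabla^2g_t$ does not in general obey the collision rule when $d\ge2$. We avoid that term by expanding both the distribution and the observable to first order. The error is then a product of two first-order errors.

For $f\in H^1$, introduce the retarded amplitudes

$$
q_f(s)=\varepsilon^{-2}\int_0^se^{-(s-s')/\varepsilon^2}f_{s'}\,ds',\qquad a_f(s)=f_s-\varepsilon^2Lq_f(s).\tag{13}
$$

They satisfy

$$
\dot a=Lq,\qquad \varepsilon^2\dot q+q=a+\varepsilon^2Lq,\qquad a(0)=f,\quad q(0)=0.\tag{14}
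$$

On the spectral component $-L=\lambda$, the amplitude $q_f$ is $f$ multiplied by $(e^{-\lambda s}-e^{-s/\varepsilon^2})/(1-\varepsilon^2\lambda)$. This factor lies in $[0,1]$, and its square has time integral $1/[2\lambda(1+\varepsilon^2\lambda)]$. Hence $\|\nabla q_f(s)\|\le\|\nabla f\|$ and

$$
\int_0^\infty\left(\|Lq_f\|^2+\varepsilon^2\|\nabla Lq_f\|^2\right)ds=\tfrac12\|\nabla f\|^2.\tag{15}
$$

By dominated convergence in $\lambda$, the second term of this integral tends to zero with $\varepsilon$. Young's convolution inequality gives

$$
\int_0^t\|\nabla^2q_f\|^2ds\le\int_0^t\|\nabla^2f_s\|^2ds,\tag{16}
$$

and the right side is finite by (12). It follows that $a_f$, $\nabla q_f$ and their time derivatives are square integrable in time with values in $H^1$. They may therefore be used as time-dependent test functions in (6) and (7).

We first compare $h$ with $G=a_g-\varepsilon v\cdot\nabla q_g$. Dropping the subscript $g$, Eqs. (6), (7) and (14) give

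$$
\frac d{ds}\langle h,G\rangle=2\langle J,\nabla q\rangle-\varepsilon^2\langle J,\nabla Lq\rangle-\varepsilon^2\langle\Sigma,\nabla^2q\rangle,
$$

$$
\frac12\frac d{ds}\|G\|^2=-\|\nabla q\|^2+\varepsilon^2\langle\nabla q,\nabla Lq\rangle.
$$

Put $Z=(J+\nabla q_g)/\varepsilon$. Combining these identities with (4) and (9), and using $G(0)=h(0)$, we find

$$
\frac{\|h(t)-G(t)\|^2}{2\varepsilon^2}+\int_0^t\left(\|Z\|^2+\|\Sigma\|^2+\|\Psi\|^2\right)ds\le\int_0^t\left(\langle Z,\varepsilon\nabla Lq_g\rangle+\langle\Sigma,\nabla^2q_g\rangle\right)ds.
$$

The Cauchy–Schwarz inequality then yields

$$
\int_0^t\left(\|Z\|^2+\|\Sigma\|^2+\|\Psi\|^2\right)ds\le\int_0^t\left(\varepsilon^2\|\nabla Lq_g\|^2+\|\nabla^2q_g\|^2\right)ds.\tag{17}
$$

Next we propagate the observable backwards. From here on, $a_f$ and $q_f$ under a time derivative or integral are evaluated at $t-s$, and all other quantities at $s$. Equations (6), (7) and (14) give

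$$
\frac d{ds}\left[\langle p,a_f\rangle+\varepsilon^2\langle J,\nabla q_f\rangle\right]=\varepsilon^2\left[\langle\Sigma,\nabla^2q_f\rangle-\langle J,\nabla Lq_f\rangle\right].
$$

The bracket on the left equals $\langle p(t),f\rangle$ at $s=t$. At $s=0$ it equals $\langle g_t,f\rangle+\varepsilon^2\langle\nabla g,\nabla q_f(t)\rangle$. Substituting $J=\varepsilon Z-\nabla q_g$, we obtain the exact representation

$$
\frac{\langle f,p(t)\rangle-\langle f,g_t\rangle}{\varepsilon^2}=\langle\nabla g,\nabla q_f(t)\rangle+\int_0^t\left[\langle\Sigma,\nabla^2q_f\rangle-\langle Z,\varepsilon\nabla Lq_f\rangle-\langle Lq_g,Lq_f\rangle\right]ds.\tag{18}
$$

By (15)–(17) and Cauchy–Schwarz, its right side is at most $\mathcal N_t(f)\mathcal N_t(g)$ in absolute value, where

$$
\mathcal N_t(f)^2=\tfrac32\|\nabla f\|^2+\int_0^t\|\nabla^2f_s\|^2ds.\tag{19}
$$

It remains to let $\varepsilon\to0$ at fixed $t>0$. The kernel in (13) is an approximate identity. Thus $q_f(s)\to f_s$ in $L^2(0,t;H^2)$ and $\nabla q_f(t)\to\nabla f_t$, and likewise for $g$. By (17), the fields $Z,\Sigma,\Psi$ stay bounded in the space-time $L^2$ norm. In particular $J\to-\nabla g_s$, and the term containing $Z$ in (18) tends to zero.

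Now integrate (8) against a smooth $Q$ compactly supported in $(0,t)\times\Omega_N$. In the limit,

$$
\int_0^t\langle\Sigma,Q\rangle\,ds\longrightarrow-\int_0^t\langle\nabla g_s,\operatorname{Div}Q\rangle\,ds=\int_0^t\langle\nabla^2g_s,Q\rangle\,ds.
$$

Such tensors are dense and $\Sigma$ is bounded, so $\Sigma$ converges weakly to $\nabla^2g_s$. The integral in (18) therefore tends to

$$
\int_0^t\left[\langle\nabla^2g_s,\nabla^2f_{t-s}\rangle-\langle Lg_s,Lf_{t-s}\rangle\right]ds,
$$

which is evaluated by (11). We have proved the following.

**Theorem 1.** *For all $d$, $N$, $t>0$, $\Gamma>0$ and $f,g\in H^1$,*

$$
\left|\langle f,p(t)\rangle-\langle f,g_t\rangle\right|\le\Gamma^{-2}\,\mathcal N_t(f)\,\mathcal N_t(g).\tag{20}
$$

*As $\Gamma\to\infty$,*

$$
\langle f,p(t)\rangle=\langle f,g_t\rangle+\frac1{\Gamma^2}\left[\langle\nabla f,\nabla g_t\rangle-\int_0^t\mathcal R(g_s,f_{t-s})\,ds\right]+o(\Gamma^{-2}).\tag{21}
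$$

Both statements pass to the grand canonical ensemble whenever $\mathcal N_t(f)$ and $\mathcal N_t(g)$ are finite there. One sums over $N$ using Cauchy–Schwarz and dominated convergence.

The exponent in (20) is optimal. For $f=g$, the bracket in (21) tends to $\|\nabla f\|^2$ as $t\downarrow0$, so it is nonzero at small positive times unless $\nabla f=0$.

## IV. Evolution equation and its thermodynamic limit

Taking $f=\sum_i\varphi(x_i)$ in (21) gives the inertial correction to the density profile, tested against $\varphi$. Its first term is $-\partial_t\langle f,g_t\rangle$, which represents a delay of one velocity relaxation time, $\Gamma^{-2}$. The second is the first-order Duhamel term of the modified Smoluchowski equation

$$
\frac d{dt}\langle p,u\rangle=-\langle\nabla p,\nabla u\rangle-\Gamma^{-2}\mathcal R(p,u).\tag{22}
$$

Understood in this perturbative sense, Eq. (22) is the exact replacement for the inertial term of Eq. (1).

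The first part of $\mathcal R$ changes the mobility to $1+\Gamma^{-2}\nabla^2U$, which is Titulaer's result [2]. The second part is due to the hard cores. It is negative semidefinite and involves only the relative sliding of touching spheres. Its origin is the curvature of the contact surface.

For rods, tangency means $\nabla_iu=\nabla_ju$ at contact, so the second part vanishes. Collisions between rods thus add no term to the mobility at either order $\Gamma^{-1}$ or order $\Gamma^{-2}$.

To use these results for a fluid, we must control the dependence on $N$. For rods this is immediate. Suppose $U''\ge-\kappa_-$ with $\kappa_-\ge0$. Then (11) gives $\|\nabla^2u\|^2\le\|Lu\|^2+\kappa_-\|\nabla u\|^2$. Since $\int_0^\infty\|Lf_s\|^2ds=\frac12\|\nabla f\|^2$, Eq. (20) becomes

$$
\left|\langle f,p(t)\rangle-\langle f,g_t\rangle\right|\le\frac{2+\kappa_-t}{\Gamma^2}\,\|\nabla f\|\,\|\nabla g\|\qquad(d=1).\tag{23}
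$$

For $d\ge2$, the weights $m_i$ in (12) are unbounded as the system grows. We need to show that $\nabla f_s$ does not concentrate on rare, large clusters.

We work in the grand canonical ensemble, with $f$ continuous and symmetric in the particles. Let $\Delta_y=y+[0,1)^d$ for $y\in\mathbb Z^d$. Let $c_y(f)$ be the supremum of the change in $|f|$'s argument value, $|f(x)-f(x\setminus x_i)|$, over configurations $x$ and particles $x_i\in\Delta_y$. Define

$$
[f]^2=\|\nabla f\|^2+\sum_yc_y(f)^2.\tag{24}
$$

Appendix B proves that, for a suitable $\delta$ depending on $d$ and $z$,

$$
\int_0^t\sum_i\int m_i^3\,|\nabla_if_s|^2\,d\mu\,ds\le C(d,z,t)\sum_yc_y(f)^2.\tag{25}
$$

Together with (12), this gives $\mathcal N_t(f)\le C[f]$. Since $\mathcal N_t$ increases with $t$, Theorem 1 yields our second result.

**Theorem 2.** *For every dimension $d$, activity $z<\infty$ and time $T$, there is a constant $C=C(d,z,\kappa,T)$ such that, for all $\Gamma>0$ and all continuous symmetric $f,g\in H^1$,*

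$$
\sup_{t\le T}\left|\langle f,p(t)\rangle-\langle f,g_t\rangle\right|\le C\,\Gamma^{-2}\,[f]\,[g].\tag{26}
$$

*The constant does not depend on the size of the container or on the mean number of particles.*

No assumption is made on the thermodynamic phase.

As an application far from equilibrium, prepare the fluid in the potential $U+U_1$ and switch $U_1$ off at $t=0$. Here $U_1$ is smooth, compactly supported and of any strength. Then $g\propto\exp[-\sum_iU_1(x_i)]$. Only boundedly many spheres fit in the support of $U_1$, so $g$ and $[g]$ are bounded independently of the container. Every smooth local average of the density therefore differs from its Brownian value by $O(\Gamma^{-2})$, uniformly in the volume.

### A. Linear analysis

The relaxation of a small modulation is described by the equilibrium density correlation. Take $f=g=\sum_i\chi(x_i)\cos(K\cdot x_i)$, where $\chi$ is a window with $|\chi|,|\nabla\chi|\le1$, supported in a union $\Lambda$ of unit cubes. The one-body density is at most $z$, so $[f]^2\le C(1+K^2)|\Lambda|$. By (26), the correlation per unit volume is within $C(1+K^2)\Gamma^{-2}$ of its Brownian value, in every dimension.

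The test case of Ref. [3] is a uniform system of rods on a ring. Equation (23) holds there with $\kappa_-=0$ (see Appendix A). For a nonzero wave number $K$ of the ring, choose $f=g=\sqrt{2/N}\sum_i\cos Kx_i$. Then $\|\nabla f\|^2=K^2$, and $\langle f,p(t)\rangle$ is the intermediate scattering function $F_\Gamma(K,t)$. For every $N$, density and time,

$$
\left|F_\Gamma(K,t)-F_\infty(K,t)\right|\le\frac{2K^2}{\Gamma^2}.\tag{27}
$$

The linearization of Eq. (1) predicts instead

$$
F_\Gamma(K,t)=S(K)\exp\left[-\frac{K^2t}{S(K)}\left(1-\frac{8p_0\sin^2(K/2)}{\sqrt\pi\,\Gamma}\right)\right],\tag{28}
$$

where $S(K)$ is the structure factor and $p_0$ the reduced pressure. At fixed $t>0$ and $\sin(K/2)\ne0$, this differs from its own overdamped limit by a term of order $\Gamma^{-1}$. Equation (27) excludes such a term, so it is an artifact of the closure.

This is compatible with the friction dependence seen at short times in the simulations of Ref. [3]. For $t$ of order $\Gamma^{-2}$, the decay of $F$ is itself of order $\Gamma^{-2}$, and (27) allows a large relative effect. What it forbids is the accumulation of a $\Gamma^{-1}$ change of the decay rate over diffusive times.

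## V. Conclusions

We have expanded the inertial dynamics of hard spheres in the inverse friction without truncating the many-body hierarchy. The $\Gamma^{-1}$ correction of Enskog theory is absent. The leading correction is given by Eq. (21), and its order $\Gamma^{-2}$ persists in the thermodynamic limit at every activity. The method covers higher dimensions and goes one order further in the friction, two of the extensions proposed in Ref. [3].

The results have three limitations.

1. The reference dynamics is the full Smoluchowski equation. We do not obtain a closed equation for the one-body density. The adiabatic approximation of DDF theory is a separate source of error, which remains at $\Gamma=\infty$.
2. The bound (26) is uniform in the volume, but the remainder in (21) is shown to be $o(\Gamma^{-2})$ only for each fixed system. For $d\ge2$, the constant in (26) also depends on the time interval.
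3. The volume-independent estimates cover linear response and localized perturbations. They do not cover strong perturbations extending over the whole system.

## Appendix A: Contact integrals

Equation (11) is a version of Reilly's formula [13]. Its use for specularly reflected Langevin dynamics in smooth domains appears in Refs. [11,12], and Ref. [12] absorbs the boundary term by a trace inequality. Here we must also handle multiple contacts and track the dependence on $N$.

**Approximation.** For two distinct pairs, the gradients $\nabla r_{ij}$ and $\nabla r_{kl}$ are independent. Multiple contacts therefore lie in finitely many submanifolds of codimension two. There are logarithmic cutoffs that vanish near this set, tend to one almost everywhere, and have gradients tending to zero locally in $L^2$.

Given a tangent $\xi\in H^1$, first truncate its length and cut it off at infinity. Then multiply it by these cutoffs. Each operation preserves tangency and converges in $H^1$. Near a single contact the boundary is smooth, and we may smooth the tangential components and the normal component, which has zero trace, separately.

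Thus smooth, compactly supported tangent fields that vanish near multiple contacts are dense among tangent $H^1$ fields. The same holds for scalar functions. For Lipschitz fields $Y$ with such support,

$$
\int\operatorname{Div}Y\,d\mu=-\sum_{k<l}\int Y\cdot\nabla r_{kl}\,d\nu_{kl}.\tag{A1}
$$

**A trace inequality.** We localize the dilation of clusters used by Saisho and Tanaka [14]. Let $b_{ik}$ be the minimum, over sequences of particles leading from $i$ to $k$, of the largest gap along the sequence, with $b_{ii}=0$. Put

$$
\theta_{ik}=(1-b_{ik}/\delta)_+,\qquad Y^i_k=\theta_{ik}\,(x_k-x_i).
$$

The field $Y^i=(Y^i_1,\dots,Y^i_N)$ is bounded and Lipschitz, and $|\theta_{ik}-\theta_{il}|\le(r_{kl}-1)/\delta$. On the contact $(k,l)$ we therefore have $Y^i\cdot\nabla r_{kl}=\theta_{ik}\ge0$, and this equals one if the contact involves $i$.

At most $m_i$ components of $Y^i$ are nonzero, and for them $|x_k-x_i|\le2m_i$. Also $|\nabla_k\theta_{ik}|\le1/\delta$. Hence

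$$
|Y^i|^2\le4m_i^3,\qquad|\operatorname{Div}Y^i|\le(d+2/\delta+2\kappa)\,m_i^2.
$$

Applying (A1) to $\psi^2Y^i$ gives

$$
\sum_{j\ne i}\int\psi^2d\nu_{ij}\le\tfrac14\|\nabla\psi\|^2+C\int m_i^3\psi^2d\mu,\tag{A2}
$$

which extends by density to every $\psi\in H^1$.

**The Hessian identity.** For smooth fields $\xi,\xi'$,

$$
\operatorname{Div}\left[(\xi\cdot\nabla)\xi'-\xi\operatorname{Div}\xi'\right]=\operatorname{tr}(\nabla\xi\,\nabla\xi')-\operatorname{Div}\xi\operatorname{Div}\xi'+\xi\cdot\nabla^2W\,\xi'.
$$

If both are tangent, differentiating $\xi'\cdot\nabla r_{ij}=0$ along $\xi$ gives, at contact,

$$
[(\xi\cdot\nabla)\xi']\cdot\nabla r_{ij}=-\xi\cdot\nabla^2r_{ij}\,\xi'=-(\xi_i-\xi_j)\cdot(\xi_i'-\xi_j').
$$

Integrate the first identity using (A1). By density and (A2), the result holds for all tangent $H^1$ fields. For $\xi=\nabla u$ and $\xi'=\nabla u'$ it is Eq. (11).

To obtain (12), use $|\nabla_iu-\nabla_ju|^2\le2|\nabla_iu|^2+2|\nabla_ju|^2$ and apply (A2) to each component of $\nabla_iu$. The resulting term $\frac12\|\nabla^2u\|^2$ is absorbed on the left.

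**Regularity.** It remains to show that the domain of $L$ lies in $H^2$. We approximate $\Omega_N$ by smooth domains, as Grisvard does for convex sets [15]. For $N\ge2$ put

$$
w_{ij}=e^{-(r_{ij}-1)/\eta},\qquad\phi=-\eta\log\sum_{i<j}w_{ij}.
$$

The sets $\Omega^\eta=\{\phi>0\}$ increase to $\Omega_N$ as $\eta\downarrow0$. On $\phi=0$ the weights sum to one, so

$$
\nabla\phi=\sum w_{ij}\nabla r_{ij},\qquad\nabla^2\phi\le\sum w_{ij}\nabla^2r_{ij}\le2I,\qquad\sum w_{ij}(r_{ij}-1)\le2\eta\log N.
$$

The field $Y=\sum_iY^i$ satisfies $Y\cdot\nabla r_{kl}\ge1-C_N(r_{kl}-1)$. Thus $Y\cdot\nabla\phi\ge\frac12$ on $\phi=0$ for small $\eta$, and this boundary is smooth.

Solve $(1-L)u_\eta=\psi$ in $\Omega^\eta$ with no-flux conditions, for $\psi\in C_c^\infty(\Omega_N)$. The solution is smooth up to the boundary. Apply the Hessian identity in $\Omega^\eta$, with a cutoff at infinity that is then removed. Its boundary term obeys

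$$
\int\delta(\phi)\,\nabla u_\eta\cdot\nabla^2\phi\,\nabla u_\eta\,d\mu\le-4\int_{\Omega^\eta}\operatorname{Div}\left(|\nabla u_\eta|^2Y\right)d\mu\le\tfrac12\|\nabla^2u_\eta\|^2+C_N\|\nabla u_\eta\|^2.
$$

Hence $\|u_\eta\|_{H^2(\Omega^\eta)}\le C_N\|\psi\|$, uniformly in $\eta$.

Every $H^1(\Omega_N)$ function restricts to a test function on $\Omega^\eta$. Any weak limit of $u_\eta$ is therefore $(1-L)^{-1}\psi$, and it obeys the same bound. Density of the $\psi$ proves the claim, and Green's formula at single contacts shows that the gradient is tangent.

For rods on a ring, define $\phi$ using the gaps between consecutive rods. These are affine functions, so $\nabla^2\phi\le0$. The boundary term is then nonpositive, and the argument applies without $Y$.

## Appendix B: A locality estimate

We prove (25) by resampling the noise of one particle, in the manner of Efron and Stein [16]. The effect of this change is controlled by finite clusters on short time intervals, an idea used for infinite systems of Brownian spheres by Tanemura [17]. Constants here depend only on $d,z,t$.

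The semigroup $e^{sL}$ is that of Brownian hard spheres,

$$
dX_i=\sqrt2\,dB_i-\nabla U(X_i)\,ds+\sum_j(X_i-X_j)\,d\ell_{ij},
$$

where $\ell_{ij}$ is the contact local time. For each $N$ this equation has a pathwise unique strong solution, which is reversible with respect to $\mu$ [14,18,19]. We start it from the grand canonical $\mu$.

Since $U\ge0$ and the interaction is repulsive, every $m$-particle correlation function of $\mu$ is at most $z^m$. Fix $\delta\le1/3$ such that

$$
z\operatorname{vol}\{x:1\le|x|\le1+3\delta\}\le\tfrac12.
$$

A *chain* is a sequence of distinct particles with consecutive gaps at most $3\delta$.

**Good trajectories.** For $y\in\mathbb Z^d$ and an integer $M\ge1$, let $\mathcal B$ be the ball of radius $R_M=6M^2+\sqrt d$ around $y$. Divide $[0,t]$ into $M$ equal intervals. Call a trajectory $(y,M)$-*good* if the following hold in each interval:

(a) At its initial instant, no chain of $M$ links starts in $\mathcal B$.

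(b) Every particle that visits $\mathcal B$ has a path of diameter at most $\delta$ during the interval.

The expected number of chains violating (a) in one interval is at most $CR_M^d2^{-M}$.

For (b) we use the Lyons–Zheng decomposition [20]. On an interval $[0,\tau]$, with $\tau=t/M$,

$$
X_i(s)-X_i(0)=2^{-1/2}\left[B_i(s)+\hat B_i(\tau-s)-\hat B_i(\tau)\right],
$$

where $\hat B_i$ drives the time-reversed process. The motion $B_i$ is independent of $X(0)$, and $\hat B_i$ is independent of $X(\tau)$.

Let $\omega$ be the larger of the diameters of these two Brownian paths. The path of $X_i$ has diameter at most $2\omega$. A particle violating (b) thus has $\omega>\delta/2$, and it lies within $R_M+2\omega$ of $y$ at both ends of the interval. Use the end that is independent of the Brownian path attaining the maximum, together with the density bound $z$.

The expected number of such particles is then at most

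$$
Cz\,\mathbb E\left[(R_M+2\omega_0)^d;\ \omega_0>\delta/2\right]\le CR_M^de^{-cM},
$$

where $\omega_0$ is the diameter of a Brownian path of duration $t/M$. Summing over the intervals and decreasing $c$,

$$
\mathbb P\left(X\text{ is not }(y,M)\text{-good}\right)\le Ce^{-cM}.\tag{B1}
$$

**Propagation of a change.** Let $X^{(i)}$ have the same initial state and noises as $X$, except that $B_i$ is replaced by an independent copy. Suppose $X_i(0)\in\Delta_y$ and both trajectories are $(y,M)$-good.

At time $nt/M$, let $\mathcal D$ consist of $i$ and all particles whose positions differ in the two trajectories. We claim that $\mathcal D$ lies within $\sqrt d+3Mn$ of $y$ in both. This holds for $n=0$.

Assume it for some $n<M$. Enlarge $\mathcal D$ to the set $\mathcal C$ of all particles joined to it by a chain in either configuration. Particles outside $\mathcal D$ have identical positions in the two configurations, so no chain leaves $\mathcal C$ in either one.

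By (a), $\mathcal C$ lies within $\sqrt d+3Mn+2M$ of $y$. By (b), its members move by at most $\delta$ during the next interval. An outside particle coming within a gap $\delta$ of a member would visit $\mathcal B$. By (b) again, their gap at the start of the interval would be at most $3\delta$, which is impossible.

The complement of $\mathcal C$ therefore evolves on its own in both trajectories, with the same initial positions and noise. Pathwise uniqueness makes these two evolutions equal, which proves the claim for $n+1$.

The argument also shows that the cluster counted by $m_i$ stays inside $\mathcal C$ during each interval. Put $F=f(X(t))$ and $F^{(i)}=f(X^{(i)}(t))$. One can pass between the two final configurations by removing the differing particles and inserting their counterparts. A unit cube holds boundedly many centers, so

$$
\sup_{s\le t}m_i(X(s))\le CR_M^d,\qquad|F-F^{(i)}|\le C\sum_{|y'-y|\le2R_M}c_{y'}(f).\tag{B2}
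$$

Let $I_{iy}$ be the indicator of $X_i(0)\in\Delta_y$, and let $M_i$ be the least $M$ for which both trajectories are good. Given $X(0)$, the two trajectories have the same law. Since $\sum_iI_{iy}\le C$, Eq. (B1) implies

$$
\mathbb E\sum_iI_{iy}\,\mathbf 1\{M_i\ge M\}\le Ce^{-cM}.\tag{B3}
$$

**From resampling to gradients.** Condition on $N$, and let $\mathcal F_s$ be generated by $X(0)$ and all the noises up to time $s$. Itô's formula for reflected diffusions gives

$$
F=f_t(X(0))+\sqrt2\sum_j\int_0^t\nabla_jf_{t-s}(X(s))\cdot dB_j(s).
$$

Let $\mathcal H$ be generated by $X(0)$ and the entire paths of the $B_j$ with $j\ne i$. The martingale representation theorem for $B_i$, conditionally on $\mathcal H$, gives

$$
F-\mathbb E[F\,|\,\mathcal H]=\int_0^t\zeta_i(s)\cdot dB_i(s).
$$

Take the covariance of each formula with an arbitrary $\mathcal F_s$-adapted integral against $B_i$. Comparing the results shows that

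$$
\sqrt2\,\nabla_if_{t-s}(X(s))=\mathbb E[\zeta_i(s)\,|\,\mathcal F_s].
$$

Put $\Theta_i=\int_0^t|\zeta_i|^2ds$. The Burkholder–Davis–Gundy and Jensen inequalities give

$$
\mathbb E[I_{iy}\Theta_i^2]\le C\,\mathbb E\left[I_{iy}|F-F^{(i)}|^4\right].
$$

By stationarity and conditional Jensen, the left side of (25) is at most

$$
\frac12\sum_y\mathbb E\sum_iI_{iy}\,\Theta_i\sup_sm_i^3\le\frac12\sum_y\Big(\mathbb E\sum_iI_{iy}\sup_sm_i^6\Big)^{1/2}\Big(\mathbb E\sum_iI_{iy}\Theta_i^2\Big)^{1/2}.
$$

By (B2) and (B3), the first factor is bounded. The second is at most

$$
C\sum_Me^{-cM/2}\Big(\sum_{|y'-y|\le2R_M}c_{y'}\Big)^2\le C\sum_Me^{-cM/2}R_M^d\sum_{|y'-y|\le2R_M}c_{y'}^2.
$$

Summing over $y$ gives $C\sum_Me^{-cM/2}R_M^{2d}\sum_yc_y^2$. The series in $M$ converges, which proves (25).
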